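\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Curvature, diameter and a one-dimensional model for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an eigenvalue comparison theorem for signed graphs satisfying $CD^\sigma(K,\infty)$. For large diameter $D$, the first nonzero eigenvalue is asymptotically bounded below by that of an Ornstein--Uhlenbeck operator on an interval. The comparison is uniform in the maximal degree $d$, and it holds whenever the negative part of $K$ is small compared with $1/(dD)$. The Li--Yau type estimate of Chen and Liu is empty already for $K\le -C/(dD^2)$. For negative curvature we obtain an exponential lower bound, with a finite-dimensional version. We also deduce $\lambda^\sigma\ge \pi^2/(4d(D+C)^2)+K/2$ for all real $K$. The constant $\pi^2/4$ is optimal for simple graphs of every degree $d\ge2$, and the model is optimal among weighted graphs.
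\end{abstract}
\maketitle

\section{Introduction}

On a closed manifold, a lower Ricci curvature bound and an upper diameter bound force a spectral gap. Li and Yau \cite{LY} proved this, with an exponentially small gap in negative curvature, and Zhong and Yang \cite{ZY} found the best constant in nonnegative curvature. By the work of Kr\"oger \cite{Kr}, Chen--Wang \cite{CW} and Bakry--Qian \cite{BQ}, the optimal bound is in general an eigenvalue of a one-dimensional model. Without a dimension bound, the model is
\begin{equation}\label{eq:model}
\phi''(t)-kt\,\phi'(t)=-\mu\phi(t)\quad\text{on }[-R,R],\qquad \phi'(\pm R)=0,
\end{equation}
where $k$ is the curvature bound and $2R$ is the diameter; see also \cite{AN}. We write $\mu(k,R)$ for its first nonzero eigenvalue.

Less is known on graphs, where the chain rule fails. Chung, Lin and Yau \cite{CLY} proved a Li--Yau type estimate under the Bakry--\'Emery condition. Chen and Liu \cite[Theorems 1.1 and 3.2]{CL} extended it to signed graphs. If a finite connected signed graph $(G,\sigma)$ with maximal degree $d$ and diameter $D$ satisfies $CD^\sigma(K,\infty)$, they show that the first nonzero eigenvalue of its normalized Laplacian obeys
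\begin{equation}\label{eq:CL}
\lambda^\sigma\ge\frac1{8d(D+1)\lceil (D+1)/2\rceil}+\frac K2 .
\end{equation}
For unsigned graphs the constants were improved by Meng and Lin, as reported in \cite[Section 3.3]{CL}. All these bounds are affine in $K$, and they say nothing once $K\le-C/(dD^2)$.

In this article we find the dependence on $K$. The relevant length is the following. If $(G,\sigma)$ is balanced, put $R=D/2$. Otherwise, let $2R$ be the least integer such that every vertex lies on a negative closed walk of length at most $2R$. Then $R\le D+\frac12$, and $R$ can be much smaller than $D$. Our main result is a discrete form of the Bakry--Qian theorem.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $\eta>0$, depending on $\varepsilon$ alone, with the following property. If a finite connected signed graph satisfies $CD^\sigma(K,\infty)$, $R\ge1/\eta$ and $K\ge-\eta/(dR)$, then
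\[
\lambda^\sigma\ge\frac{1-\varepsilon}{d}\,\mu\bigl(dK,(1+\varepsilon)R\bigr).
\]
\end{thm}

Our lower bounds also hold for weighted graphs whose transition rates are at least $1/d$. In that class Theorem \ref{thm:main} has a matching upper bound throughout the range $|K|\le\eta/(dR)$, for balanced and for unbalanced signs (Proposition \ref{prop:sharp}).

Theorem \ref{thm:main} comes from two more precise results. The first is the counterpart of the exponential bound of Li and Yau, and it allows a dimension parameter.

\begin{thm}\label{thm:neg}
Let $(G,\sigma)$ be a finite connected signed graph satisfying $CD^\sigma(K,N)$ with $K<0$ and $N\in[1,\infty]$. Assume that
\[
\delta:=\min\bigl\{d|K|R,\ \sqrt{Nd|K|}\bigr\}\le10^{-3}.
\]
Then, with absolute constants $c,C>0$,
\[
\lambda^\sigma\ge\frac{c}{dR^2}\exp\Bigl(-(1+C\delta)\min\bigl\{\tfrac12d|K|R^2,\ R\sqrt{Nd|K|}\bigr\}\Bigr).
\]
\end{thm}

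When $Nd|K|\le10^{-6}$, the diameter is unrestricted. For unsigned graphs, Ding, Liu and Zhou \cite{DLZ} recently proved a log-Harnack inequality and volume doubling under $CD(K,\infty)$ for all $K$, with constants depending on $d$. The point of Theorem \ref{thm:neg} is that the exponent is explicit and, for $N=\infty$, asymptotically sharp among weighted graphs.

The second result concerns curvature of size $1/(dR^2)$.

\begin{thm}\label{thm:bounded}
Fix $M>0$. Let $(G,\sigma)$ be a finite connected signed graph satisfying $CD^\sigma(K,\infty)$ with $d|K|R^2\le M$.
\begin{enumerate}
\item[(i)] If $(G,\sigma)$ is unbalanced, then $d\lambda^\sigma\ge\mu(dK,R)-C_MR^{-3}$.
\item[(ii)] If $(G,\sigma)$ is balanced, then $d\lambda^\sigma\ge\mu(dK,R)-o(R^{-2})$ as $R\to\infty$.
\end{enumerate}
Both error terms depend only on $M$ and $R$.
\end{thm}

In particular, the first term in \eqref{eq:CL} can be multiplied asymptotically by $\pi^2$.

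\begin{cor}\label{cor:linear}
There is an absolute constant $C$ such that every finite connected signed graph satisfying $CD^\sigma(K,\infty)$, $K\in\mathbb R$, has
\[
\lambda^\sigma\ge\frac{\pi^2}{4d(D+C)^2}+\frac K2 .
\]
\end{cor}

The proofs in \cite{CLY,CL} apply the curvature condition to the eigenfunction. We apply it instead to an auxiliary function $u$ with $\Gamma u\le1$, and compare the eigenfunction with $\phi(u)$ for a one-dimensional profile $\phi$. The error in the chain rule is then never differentiated, so no factor depending on $d$ appears. The constraint $\Gamma u\le1$ is kept by a variant of M\"unch's maximum principle for the equation $\partial_tu=\Delta u+\Gamma u$ \cite[Theorem 2.1]{Mu}. In the balanced case we also use the idea, from \cite{Kr,BQ}, of choosing a model whose extreme values match those of the eigenfunction.

\section{Preliminaries}

\subsection{Signed graphs and their double covers}
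Let $G=(V,E)$ be a finite connected graph with at least two vertices, possibly with loops, and let $\sigma:E\to\{\pm1\}$. We fix rates $p_{xy}\ge1/d$ for $x\sim y$, reversible with respect to a positive measure $m$. The case of the Introduction is a simple graph with $p_{xy}=1/d_x$. Put
\[
\Delta^\sigma f(x)=\sum_{y\sim x}p_{xy}(\sigma_{xy}f(y)-f(x)),
\]
and write $\Delta$ when $\sigma\equiv1$. Following \cite{LMP}, set
\begin{align*}
2\Gamma^\sigma(f,g)&=\Delta(fg)-f\Delta^\sigma g-g\Delta^\sigma f,\\
\Gamma_2^\sigma(f)&=\tfrac12\Delta\Gamma^\sigma(f,f)-\Gamma^\sigma(f,\Delta^\sigma f).
\end{align*}
The condition $CD^\sigma(K,N)$ means that $\Gamma_2^\sigma(f)\ge K\Gamma^\sigma(f,f)+\frac1N(\Delta^\sigma f)^2$ for all $f$. The signed graph is balanced if every closed walk has positive sign.

We remove the signs as follows. In the balanced case, switch to $\sigma\equiv1$ and let $\cF$ be the space of all functions on $V$. In the unbalanced case, pass to the connected double cover $V\times\{\pm1\}$, in which $(x,e)$ jumps to $(y,\sigma_{xy}e)$ at rate $p_{xy}$. Let $\cF$ then be the space of \emph{odd} functions, those of the form $(x,e)\mapsto ef(x)$. On these, the unsigned operators of the cover reproduce the signed operators above.

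In both cases we multiply all rates by $d$, and put
\[
k=dK,\qquad\lambda=d\lambda^\sigma .
\]
We obtain a reversible operator with rates $q_{xy}\ge1$ on all edges:
\begin{align*}
Lu(x)&=\sum_{y\sim x}q_{xy}(u(y)-u(x)),\\
\Gamma(u,v)(x)&=\frac12\sum_{y\sim x}q_{xy}(u(y)-u(x))(v(y)-v(x)).
\end{align*}
With $\Gamma u=\Gamma(u,u)$, the curvature condition reads
\begin{equation}\label{eq:CD}
\Gamma_2u:=\tfrac12L\Gamma u-\Gamma(u,Lu)\ge k\,\Gamma u+\tfrac1N(Lu)^2\qquad(u\in\cF).
\end{equation}
From now on $f\in\cF$ is a nonzero function with $Lf=-\lambda f$. It has mean zero, so it changes sign. Inner products and $\ell^1$ norms refer to the reversible measure. We write $P_t=e^{tL}$, $\osc u=\max u-\min u$, and
\[
\cL=\{u\in\cF:\Gamma u\le1\}.
\]

\begin{lem}\label{lem:osc}
We have $\frac12\le R\le D+\frac12$. Every $u\in\cL$ satisfies $|u(y)-u(x)|\le\sqrt2$ for $x\sim y$, and $\osc u\le2R+\frac12$.
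\end{lem}

\begin{proof}
In the unbalanced case, take a tree of shortest paths from a given vertex and switch so that the tree is positive. Some edge remains negative. It closes up a negative walk of length at most $2D+1$ through that vertex. The other bounds on $R$ are clear.

The edge bound follows from $q_{xy}\ge1$. As in \cite{CL}, group the edges of a geodesic in consecutive pairs. The two increments of a pair satisfy $s^2+s'^2\le2$, and hence $|s|+|s'|\le2$. Therefore $|u(x)-u(y)|\le\operatorname{dist}(x,y)+\sqrt2-1$. This settles the balanced case. An odd function attains its maximum and its minimum at the two lifts of one vertex, and these are at distance at most $2R$.
\end{proof}

The next estimates are standard; see \cite{LMP}.

\begin{lem}\label{lem:heat}
We have $\lambda\ge k$. For $g\in\cF$ and $t>0$,
\begin{equation}\label{eq:heat}
\Gamma P_tg\le\frac{e^{-kt}}{2t}\|g\|_\infty^2,\qquad
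\Gamma f\le e\Bigl(\lambda-\frac k2\Bigr)\|f\|_\infty^2 .
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{eq:CD} for $u=f$ gives $\lambda\ge k$. By \eqref{eq:CD}, the function $s\mapsto e^{-2ks}P_s\Gamma P_{t-s}g$ is nondecreasing. Hence
\[
P_t(g^2)-(P_tg)^2=2\int_0^tP_s\Gamma P_{t-s}g\,ds\ge2te^{kt}\,\Gamma P_tg .
\]
For the last bound take $g=f$ and $t=1/(2\lambda-k)$.
\end{proof}

\subsection{The one-dimensional model}
Put $\Lambda(\kappa)=\mu(\kappa,1)$, so that $\mu(k,R)=\Lambda(kR^2)/R^2$. Let $T(t)=\kappa t+a$ and $\nu\ne0$. The substitutions
\begin{equation}\label{eq:subst}
\phi'=z\,e^{\frac12\int_0^tT},\qquad \nu\phi=\bigl(\tfrac12Tz-z'\bigr)e^{\frac12\int_0^tT}
\end{equation}
identify the solutions of $\phi''-T\phi'=-\nu\phi$ with those of $H_az=\nu z$, where
\[
H_a=-\frac{d^2}{dt^2}+\frac{T^2}4+\frac\kappa2 .
\]
Under Dirichlet conditions $H_a$ has the positive quadratic form $\int(z'-Tz/2)^2$. So $\mu(\kappa,b)$ is the lowest Dirichlet eigenvalue of $H_0$ on $[-b,b]$. In particular, $\mu$ is smooth and decreases in its second argument, and
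\begin{equation}\label{eq:tangent}
\frac{\pi^2}4+\frac\kappa2\le\Lambda(\kappa)\le\frac{\pi^2}4+\frac\kappa2+\frac{\kappa^2}4 .
\end{equation}
The ground state of $H_0$ is even and positive, with simple zeros at the endpoints. So the eigenfunction $\Phi_\kappa$ for $\Lambda(\kappa)$, normalized by $\Phi_\kappa'(0)=1$, is odd. For $\kappa$ in a bounded set there is a constant $A$ such that, on $[-1,1]$,
\begin{equation}\label{eq:A}
\Phi_\kappa'(t)\ge(1-|t|)/A,\qquad|\Phi_\kappa''|\le A,\qquad|\Phi_\kappa'''|\le A .
\end{equation}
We shall also use
\begin{equation}\label{eq:asymp}
\Lambda(\kappa)\sim\kappa\quad(\kappa\to+\infty),\qquad\log\Lambda(\kappa)\sim-|\kappa|/2\quad(\kappa\to-\infty).
\end{equation}
Indeed, $\Lambda(\kappa)$ is the least Rayleigh quotient of an odd function for the weight $e^{-\kappa t^2/2}$ on $[-1,1]$. The upper bounds follow by testing with $t$, and with
\[
\psi_\tau(t)=\max\{-1,\min\{1,t/\tau\}\}
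\]
for arbitrarily small fixed $\tau>0$. For the lower bounds, comparison with the harmonic oscillator on $\mathbb R$ gives $\Lambda\ge\kappa$, and comparison with the constant weight gives $\Lambda\ge\frac{\pi^2}4e^{-|\kappa|/2}$.

\begin{lem}\label{lem:match}
Let $0<\nu<\mu(\kappa,b)$ and $\rho\in[0,1]$. There are $a\in\mathbb R$ and a solution of $Y''-(\kappa t+a)Y'=-\nu Y$ with $Y'>0$ on $[-b,b]$, $Y(b)=1$ and $Y(-b)=-\rho$.
\end{lem}

\begin{proof}
By symmetric decreasing rearrangement, the lowest Dirichlet eigenvalue of $H_a$ on $[-b,b]$ is at least that of $H_0$, and so exceeds $\nu$. Hence $H_az=\nu z$, $z(\pm b)=1$, has a unique solution. It is positive and depends continuously on $a$. Let $Y_a$ correspond to it under \eqref{eq:subst}, so that $Y_a'>0$.

The function $Y_0$ is odd, so $Y_0(-b)+\rho Y_0(b)\le0$. For large $a$ we have $T>0$ and $z$ is convex. Then $z'(-b)\le0$, and $Y_a(-b)>0$ by \eqref{eq:subst}. Thus $Y_a(-b)+\rho Y_a(b)=0$ for some $a$. Since $Y_a$ increases, $Y_a(b)>0$, and we divide by this value.
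\end{proof}

\section{Laplacian eigenvalues and the model}

\subsection{A maximum principle for the gradient}
Put $\beta=1/\sqrt2$. The following lemma adapts the computation in \cite[Theorem 2.1]{Mu}. It matters below that $B$ is an arbitrary bounded function.

\begin{lem}\label{lem:key}
Let $u\in\cL$, let $T\in C^1(\mathbb R)$, and let $B$ be a function on the vertices with $|B|\le\beta$. Set
\[
X=Lu+T(u)+B\,(1-\Gamma u).
\]
At every vertex $x$ with $\Gamma u(x)=1$,
\begin{equation}\label{eq:key}
\Gamma(u,X)(x)\le\Gamma(u,T(u))(x)-k-\tfrac1N(Lu(x))^2 .
\end{equation}
If moreover $T'\equiv k$ and $X\in\cF$, then there are $u_s\in\cL$ with $u_s=u+sX+O(s^2)$ as $s\downarrow0$.
\end{lem}

\begin{proof}
Let $S=1-\Gamma u$. Then $S\ge0$ and $S(x)=0$. By \eqref{eq:CD},
\[
\Gamma(u,Lu)(x)\le-\frac12\sum_yq_{xy}S(y)-k-\frac1N(Lu(x))^2 .
\]
By Lemma \ref{lem:osc},
\[
\Gamma(u,BS)(x)=\frac12\sum_yq_{xy}(u(y)-u(x))B(y)S(y)\le\frac12\sum_yq_{xy}S(y).
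\]
Adding the two gives \eqref{eq:key}.

If $T'\equiv k$, then $\Gamma(u,X)\le0$ wherever $\Gamma u=1$. So $\Gamma(u+sX)\le1+Cs^2$ for small $s>0$, with $C=\max\Gamma X$. Take $u_s=(u+sX)/(1+Cs^2)$.
\end{proof}

For $u\in\cL$ we have $\sum_yq_{xy}|u(y)-u(x)|^3\le2\sqrt2$. Taylor's formula therefore gives
\begin{equation}\label{eq:chain}
\bigl|L\phi(u)-\phi'(u)Lu-\phi''(u)\Gamma u\bigr|(x)\le\tfrac12\sup|\phi'''|,
\end{equation}
where the supremum is over the segments joining $u(x)$ to $u(y)$, $y\sim x$.

Suppose now that $T'\equiv k$, and that
\[
\phi''-T\phi'=-\mu\phi,\qquad\phi'>0,\qquad|\phi''|\le\beta\phi'
\]
on an interval containing the range of $u\in\cL$. Then Lemma \ref{lem:key} applies to
\begin{equation}\label{eq:X}
X(u)=Lu+T(u)-\frac{\phi''(u)}{\phi'(u)}(1-\Gamma u),
\end{equation}
and \eqref{eq:chain} yields
\begin{equation}\label{eq:lin}
\phi'(u)X(u)=(L+\mu)\phi(u)+\mathcal E,\qquad\|\mathcal E\|_\infty\le\tfrac12\sup|\phi'''|.
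\end{equation}

\subsection{Unbalanced signs}

\begin{proof}[Proof of Theorem \ref{thm:bounded}(i)]
Constants in this proof depend only on $M$. Choose $A$ in \eqref{eq:A} for $|\kappa|\le4M$, and put $r=R+\frac14+\sqrt2A^2$. The claim is trivial for bounded $R$, so we assume $r\le2R$. Let
\[
\phi(t)=\Phi_{kr^2}(t/r),\qquad T(t)=kt,\qquad\mu=\mu(k,r).
\]
Since $\Lambda$ is smooth, $\mu\ge\mu(k,R)-CR^{-3}$. We may assume $\lambda\le\mu$.

Every $u\in\cL$ is odd, so $|u|\le R+\frac14$ by Lemma \ref{lem:osc}. For $|t|\le R+\frac14$, \eqref{eq:A} gives
\[
\frac{|\phi''(t)|}{\phi'(t)}\le\frac{A^2}{r-|t|}\le\beta .
\]
The set $\cL$ is compact. Let $u$ maximize $\langle f,\phi(u)\rangle$ over $\cL$, and call the maximum $J$. The function $X(u)$ in \eqref{eq:X} is odd, so Lemma \ref{lem:key} gives $\langle f,\phi'(u)X(u)\rangle\le0$. By \eqref{eq:lin} and the symmetry of $L$,
\begin{equation}\label{eq:J}
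(\mu-\lambda)J\le Ar^{-3}\|f\|_1 .
\end{equation}

It remains to bound $J$ from below. The function $v=P_{r^2}(\sgn f)$ is odd, with $|v|\le1$ and, by \eqref{eq:heat}, $\Gamma v\le Cr^{-2}$. On $[-r/2,r/2]$ we have $\phi'\ge1/(2Ar)$. Hence, for a small constant $\alpha>0$, the function $\phi^{-1}(\alpha v)$ takes values in this interval and belongs to $\cL$. Therefore
\[
J\ge\alpha\langle f,v\rangle=\alpha e^{-\lambda r^2}\|f\|_1\ge c\|f\|_1 .
\]
Together with \eqref{eq:J}, this gives $\lambda\ge\mu-Cr^{-3}$.
\end{proof}

\subsection{Balanced signs}
Here the functions in $\cL$ have no natural center. We follow the flow of \eqref{eq:X} for a model adapted to $f$. We use Nagumo's theorem \cite{Na}: if a $C^1$ vector field $X$ on an open subset of $\mathbb R^n$ satisfies $\operatorname{dist}(u+sX(u),\cL)=o(s)$ as $s\downarrow0$ at each point $u$ of a closed set $\cL$ in its domain, then forward trajectories starting in $\cL$ stay in $\cL$ for as long as they exist.

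\begin{proof}[Proof of Theorem \ref{thm:bounded}(ii)]
Suppose the claim fails. Then there is a sequence of graphs with
\[
R\to\infty,\qquad kR^2\to\kappa,\qquad\lambda R^2\to\lambda_*<\Lambda(\kappa).
\]
A curvature bound may always be lowered. After decreasing $\kappa$ slightly, we may thus assume $k=\kappa/R^2$. Normalize $\max f=\|f\|_\infty=1$, and pass to a subsequence with $\min f\to-\rho\in[-1,0]$.

Choose $b>1$ and $\nu$ with $\lambda_*<\nu<\mu(\kappa,b)$. Take $a$ and $Y$ from Lemma \ref{lem:match}, and choose $b'>b$ with $Y'>0$ on $[-b',b']$. Put
\[
\phi(t)=Y(t/R),\qquad T(t)=kt+a/R,\qquad\mu=\nu/R^2 .
\]
Then $\phi''-T\phi'=-\mu\phi$. For large $R$ we have $|\phi''|\le\beta\phi'$ and $|\phi'''|=O(R^{-3})$ on $[-b'R,b'R]$. Also, $[\min f,1]$ lies in a fixed compact subinterval of $(Y(-b'),Y(b'))$.

By \eqref{eq:heat}, $\Gamma f=O(R^{-2})$. So $u_0=\phi^{-1}(\alpha f)$ belongs to $\cL$ for some $\alpha\in(0,1)$ independent of $R$. Solve $\partial_tu_t=X(u_t)$ in the open set $\{\|u\|_\infty<b'R\}$. By Lemma \ref{lem:key} and Nagumo's theorem, $u_t\in\cL$.

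Define $t_1=O(R^2)$ by $\alpha e^{(\mu-\lambda)t_1}=1$. As long as the solution exists and $t\le t_1$, \eqref{eq:lin} and Duhamel's formula give
\[
\bigl\|\phi(u_t)-\alpha e^{(\mu-\lambda)t}f\bigr\|_\infty\le t_1e^{\mu t_1}\,O(R^{-3})=O(R^{-1}).
\]
For large $R$ the solution therefore stays in a compact subset of the open set, and exists up to time $t_1$. At that time $\|\phi(u_{t_1})-f\|_\infty\to0$, so
\[
\osc u_{t_1}=(2b+o(1))R .
\]
Since $b>1$, this contradicts Lemma \ref{lem:osc}.
\end{proof}

\subsection{The constants in the affine estimate}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $|k|R^2\ge\pi^2/2$, then $\lambda\ge\max\{0,k\}$ gives $\lambda-k/2\ge|k|/2\ge\pi^2/(4R^2)$.

Otherwise we use Theorem \ref{thm:bounded} and \eqref{eq:tangent}. There is an absolute $R_0$ such that, for $R\ge R_0$, the quantity $\lambda-k/2$ is at least $\pi^2/(4(R+C)^2)$ in the unbalanced case. In the balanced case it is at least $\pi^2/(16R^2)=\pi^2/(4D^2)$.

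For $R<R_0$, Lemma \ref{lem:osc}, \eqref{eq:heat} and $\osc f\ge\|f\|_\infty$ give $\lambda-k/2\ge e^{-1}(2R_0+1)^{-2}$. Since $R\le D+\frac12$, the corollary follows on enlarging $C$.
\end{proof}

\begin{rem}
If a simple triangle-free graph satisfies $CD(K,N)$, then with the all-negative sign it satisfies $CD^\sigma(K,N)$ \cite[Proposition 3.6]{LMP}. If the graph is not bipartite, then $\lambda^\sigma=2-\lambda_{|V|}$, where $\lambda_{|V|}$ is the largest eigenvalue of $-\Delta$. So our bounds extend the two-sided estimate \cite[Theorem 1.3]{CL} to nonzero $K$.
\end{rem}

\section{Eigenvalue estimates for negatively curved signed graphs}

When $kR^2$ is large and negative, the model eigenvalue is exponentially small, and the additive error in \eqref{eq:lin} is too large. We absorb that error pointwise, as a small change of the drift. The auxiliary function is found by a degree argument.

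\subsection{Proof of Theorem \ref{thm:neg}}
Let
\[
W(t)=N\log\cosh\bigl(t\sqrt{|k|/N}\bigr),
\]
with $W(t)=|k|t^2/2$ if $N=\infty$. Then $W''>0$ and
\begin{equation}\label{eq:W}
W''+\frac{(W')^2}N=|k|,\qquad\frac{\delta R}3\le W(R)\le\min\Bigl\{\frac{|k|R^2}2,\,R\sqrt{N|k|}\Bigr\}.
\end{equation}
We prove the slightly stronger bound $\lambda\ge cR^{-2}e^{-(1+C\delta)W(R)}$.

\medskip\noindent\textbf{Step 1. The profile.}
Put $r=R+\frac12\le2R$ and $T=-e^{6\delta}W'$, an odd function. On $[-r,r]$ we have $|W'|\le2\delta$, and hence $|(\log W'')'|=2|W'|/N\le4\delta$. Consequently
\begin{equation}\label{eq:T}
T'(\xi)<-W''(t)\qquad\text{for }t,\xi\in[-r,r],\ |\xi-t|\le\sqrt2 .
\end{equation}
On the same interval, $|T|\le3\delta$ and $|T'|\le2|k|\le2\delta^2+2\delta/R$.

Set $\theta=100\delta^2+1/(100R)$, and define $w>0$ by
\[
w'=(T-\theta)w,\qquad\int_{-r}^rw=1 .
\]
Since $\delta\le10^{-3}$ and $R\ge\frac12$, we have on $[-r,r]$
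\begin{equation}\label{eq:w}
\frac{|w'|}w\le\frac1{40},\qquad
\frac{|w''|}w\le20\delta^2+\frac{2\delta}R+2\theta^2\le\frac\theta4 .
\end{equation}
Moreover, by \eqref{eq:W},
\[
\osc\log w\le e^{6\delta}W(r)+2\theta r\le(1+C\delta)W(R)+C .
\]
As $\max w\ge1/(2r)$, it suffices to show that $\lambda>\frac\theta4\min w$. Suppose instead that
\begin{equation}\label{eq:contra}
\lambda\le\tfrac\theta4\min_{[-r,r]}w .
\end{equation}

Let $\phi(t)=\int_{-r}^tw$, an increasing bijection from $[-r,r]$ to $[0,1]$. Define $\chi(s)=\phi^{-1}(\max\{s,0\})$ for $s\in[-1,1]$, and put
\[
g=\frac{2f-\max f-\min f}{\osc f}.
\]
Then $g\in\cF$, $\max g=1$, $\min g=-1$ and $|Lg|\le2\lambda$.

\medskip\noindent\textbf{Step 2. A family of equations.}
Consider the continuous path of pairs of functions $l<h$ given first by
\[
(l,h)=(-\tau,\tau),\qquad0<\tau\le r,
\]
and then by
\[
(l,h)=\bigl(\chi(sg),\,-\chi(-sg)\bigr),\qquad0\le s<1 .
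\]
For each pair define
\begin{gather*}
X(u)=Lu+T(u)+\beta\,\frac{l+h-2u}{h-l}\,(1-\Gamma u),\\
\Omega=\{u\in\cF:\ \Gamma u<1,\ l<u<h\}.
\end{gather*}
In the unbalanced case, exchanging the two sheets turns $l$ into $-h$. So in both cases $X$ maps $\cF$ to $\cF$.

We claim that \emph{if $u\in\cL$, $l\le u\le h$ and $X(u)=0$, then $u\in\Omega$.} Write $S=1-\Gamma u$. The coefficient of $S$ in $X(u)$ lies in $[-\beta,\beta]$, and it equals $\beta$ where $u=l$. We exclude three cases.

\emph{Case 1: $\Gamma u(x)=1$.} Put $t=u(x)$. Then $Lu(x)=-T(t)$. Also, $\Gamma(u,T(u))(x)$ is a convex combination of values $T'(\xi)$ as in \eqref{eq:T}. By \eqref{eq:key} and \eqref{eq:W},
\[
0=\Gamma(u,X(u))(x)<-W''(t)+|k|-W'(t)^2/N=0,
\]
a contradiction.

\emph{Case 2: $u(x)=l(x)=\min u$.} All increments of $u$ at $x$ lie in $[0,\sqrt2]$, so $Lu(x)\ge\beta\,\Gamma u(x)$. Hence
\begin{equation}\label{eq:wall}
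X(u)(x)\ge\beta-3\delta>0,
\end{equation}
again a contradiction.

\emph{Case 3: $u(x)=l(x)>\min u$.} This can happen only on the second part of the path, with $l(x)>-r$. Then $\phi(u)\ge sg$ everywhere, with equality at $x$. Therefore
\[
L\phi(u)(x)\ge sLg(x)\ge-2\lambda .
\]
On the other hand, $Lu=-T(u)-\beta S$ at $x$. By \eqref{eq:w}, the error in \eqref{eq:chain} is at most $\frac\theta4w(u(x))$. So, at $x$,
\begin{align*}
L\phi(u)&\le w(u)\Bigl(-T(u)-\beta S+(T(u)-\theta)(1-S)+\frac\theta4\Bigr)\\
&=w(u)\Bigl(-\frac{3\theta}4-(\beta+T(u)-\theta)S\Bigr)\le-\frac{3\theta}4\,w(u).
\end{align*}
This contradicts \eqref{eq:contra}.

Contact with $h$ is excluded in the same way, after replacing $(u,g)$ by $(-u,-g)$. This proves the claim.

\medskip\noindent\textbf{Step 3. Continuation.}
The sets $\Omega$ are the slices of a bounded open subset of the product of the parameter interval with $\cF$. By the claim, $X$ has no zero on the boundary of this subset. The Brouwer degree $\deg(X,\Omega,0)$ is therefore constant along the path.

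For small $\tau$ the constraint $\Gamma u<1$ is automatic, and $\Omega$ is the cube $\{u\in\cF:\|u\|_\infty<\tau\}$. The derivation of \eqref{eq:wall} did not use $X(u)=0$. It shows that $X$ points strictly inwards on every face of this cube, so the degree is $\pm1$.

It follows that $\Omega$ is nonempty for every $s<1$. Evaluating $u\in\Omega$ where $g=1$ and where $g=-1$ gives $\osc u\ge2\chi(s)$. As $s\to1$, the right side tends to $2r=2R+1$. This contradicts Lemma \ref{lem:osc} and proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If the theorem fails for some $\varepsilon$, there is a sequence of counterexamples with $R\to\infty$ and $\max\{-k,0\}R\to0$. We may assume that $\kappa=kR^2$ converges in $[-\infty,\infty]$. Recall that $\mu(k,(1+\varepsilon)R)\le\mu(k,R)$.

A finite limit contradicts Theorem \ref{thm:bounded}. The limit $+\infty$ contradicts $\lambda\ge k$, by \eqref{eq:asymp}. If $\kappa\to-\infty$, then Theorem \ref{thm:neg} and \eqref{eq:asymp} give
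\begin{align*}
\log(R^2\lambda)&\ge-\bigl(\tfrac12+o(1)\bigr)|\kappa|,\\
\log\bigl(R^2\mu(k,(1+\varepsilon)R)\bigr)&=-\bigl(\tfrac12(1+\varepsilon)^2+o(1)\bigr)|\kappa|,
\end{align*}
which is again a contradiction. \qed

\section{Sharpness of the estimates}

\begin{example}
Let $d\ge2$ and $n\ge5$. Take the Cartesian product of an $n$-cycle having one negative edge with the all-positive complete graph $K_{d-1}$. This graph is simple and $d$-regular. Its double cover is an abelian Cayley graph, so $CD^\sigma(0,\infty)$ holds; see \cite{CLY}. We have $R=n/2$, $D\le n/2+1$ and
\[
\lambda^\sigma=\frac2d\Bigl(1-\cos\frac\pi n\Bigr)\le\frac{\pi^2}{4dR^2}.
\]
Letting $n\to\infty$ shows that the constant $\pi^2/4$ in Corollary \ref{cor:linear} is optimal for every $d\ge2$.
\end{example}

\begin{prop}\label{prop:sharp}
For every $\varepsilon\in(0,1)$ there is $\eta>0$ with the following property. Let $d>0$, $R\in\mathbb N+\frac12$, $R\ge1/\eta$ and $|K|\le\eta/(dR)$. Then there are a balanced and an unbalanced weighted signed graph with rates at least $1/d$ and the given $R$, satisfying $CD^\sigma(K,\infty)$ and
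\[
\lambda^\sigma\le\frac{1+\varepsilon}d\,\mu\bigl(dK,(1-\varepsilon)R\bigr).
\]
\end{prop}

\begin{proof}
We describe $L$; the rates $p_{xy}$ are obtained on dividing by $d$. On the path $\{j\in\mathbb Z+\frac12:|j|\le R\}$, let the rates to the right and to the left be
\[
b_j=\gamma-\frac{kj}2,\qquad a_j=\gamma+\frac{kj}2,\qquad\gamma=1+\frac{|k|R}2,
\]
except that $b_R=a_{-R}=0$. The nonzero rates lie in $[1,1+|k|R]$. This path is the balanced example. It is also the double cover of the path $\{j>0\}$ with a negative loop at $\frac12$, which is the unbalanced example.

With $Q(x)=\sum_yq_{xy}$, direct expansion gives
\begin{align*}
4\Gamma_2u(x)={}&\sum_{y,z}q_{xy}q_{yz}\bigl(u(z)-2u(y)+u(x)\bigr)^2+2(Lu(x))^2\\
&-\sum_yq_{xy}\bigl(Q(x)+Q(y)\bigr)(u(y)-u(x))^2 .
\end{align*}
Put $s=u(j+1)-u(j)$ and $t=u(j)-u(j-1)$, and keep only $z=x$ in the first sum. We get
\begin{align*}
4\Gamma_2u(j)\ge{}&b_js^2(3a_{j+1}-b_{j+1}-a_j+b_j)\\
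&+a_jt^2(3b_{j-1}-a_{j-1}-b_j+a_j)-4a_jb_jst,
\end{align*}
where terms belonging to missing edges are omitted. The two brackets are at least $2a_j+2k$ and $2b_j+2k$, with equality away from the ends. Hence
\[
4\Gamma_2u(j)\ge2a_jb_j(s-t)^2+4k\,\Gamma u(j),
\]
which gives the curvature bound.

From $m(j+1)/m(j)=b_j/a_{j+1}$ and the mean value theorem,
\[
m(j)=m(\tfrac12)\exp\Bigl(-\frac{k(j^2-\frac14)}{2\xi_j}\Bigr),\qquad1\le\xi_j\le1+|k|R .
\]
As before, it suffices to consider sequences with $R\to\infty$, $kR\to0$ and $\kappa=kR^2\to\kappa_*\in[-\infty,\infty]$. We use odd test functions, which serve for both examples.
\begin{itemize}
\item If $\kappa_*$ is finite, $\Phi_{\kappa_*}(j/R)$ gives $R^2\lambda\le\Lambda(\kappa_*)+o(1)$.
\item If $\kappa_*=+\infty$, then $k\to0$, and the function $j$ has variance $(1+o(1))/k$. This gives $\lambda\le(1+o(1))k$.
\item If $\kappa_*=-\infty$, then for each small fixed $\tau>0$ the function $\psi_\tau(j/R)$ gives
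\[
\log(R^2\lambda)\le-\tfrac12\bigl((1-\tau)^2-\tau^2-o(1)\bigr)|\kappa| .
\]
\end{itemize}
In each case the claim follows, using \eqref{eq:asymp} in the last two.
\end{proof}

Together with \eqref{eq:tangent} for small $\kappa$ of either sign, the proposition shows that $\frac12$ is the only possible coefficient of $K$ in Corollary \ref{cor:linear} for weighted graphs.

\begin{rem}
Two questions are left open. First, our extremal examples for $K\ne0$ are weighted and have $N=\infty$. We do not know whether simple graphs attain the model, and we do not claim that the exponent in Theorem \ref{thm:neg} is optimal for finite $N$.

Second, we do not know whether the restriction on $\delta$ in Theorem \ref{thm:neg} can be removed. For simple graphs with $d\ge2$, only a factor $\log d$ in the exponent is at stake. Indeed, with $\max f=\|f\|_\infty=1$, the eigenvalue equation gives $1-f(y)\le d\,(1-f(x)+\lambda^\sigma)$ for $x\sim y$. Iterating along a path from a maximum to a minimum of $f$ yields $\lambda^\sigma\ge\frac12d^{-2R}$, with no curvature assumption. For $\delta>10^{-3}$ this is at least $\frac12e^{-CW(R)\log d}$, by \eqref{eq:W}.
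\end{rem}

\end{document}
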